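\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\UN}{\mathrm{U}(N)}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Roots of the derivative near the unit circle]
{Roots of the derivative of a random unitary\\
characteristic polynomial near the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Due\~nez, Farmer,
Froehlich, Hughes, Mezzadri and Phan on the roots of the derivative of
the characteristic polynomial of a random unitary matrix, and we correct
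its second coefficient. For large matrices, the density of these roots
at rescaled distance $s$ from the unit circle is
$\frac{4}{3\pi}s^{1/2}-\frac{14}{15\pi}s^{3/2}+O(s^{5/2})$.
The error term is uniform in the size of the matrix. The expansion holds
both for the roots that come from closely spaced eigenvalues and for all
the roots together.
\end{abstract}

\maketitle

\section{Introduction}

Interest in the zeros of the derivative of the Riemann zeta-function goes
back to Speiser~\cite{Spe}, who recast the Riemann Hypothesis as a
statement about them. Levinson and Montgomery~\cite{LM} made his criterion
quantitative, and in Levinson's method~\cite{Lev} the zeros of $\zeta'$
just to the right of the critical line cause a loss. Their relation to
small gaps between zeros of $\zeta$ has been studied by Farmer and
Ki~\cite{FK}, Radziwi\l\l~\cite{Rad} and Ge~\cite{Ge}, among others.

Mezzadri~\cite{Mez} proposed to model these zeros by the roots of
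$\Lambda'$, where $\Lambda$ is the characteristic polynomial of a Haar
distributed matrix in $\UN$. He conjectured that their density at distance
$s/N$ from the unit circle behaves like $\frac4{3\pi}s^{1/2}$ for
small~$s$. Due\~nez, Farmer, Froehlich, Hughes, Mezzadri and
Phan~\cite{DFFHMP} then obtained a two-term expansion for the roots
produced by close pairs of eigenvalues. They locate such a root by the
argument principle and expand it in powers of the gap. They then insert
the spacing distribution, and average the coefficients using the ratios
theorem and computer algebra. We know of no other proof of their theorem.

In this paper we prescribe the root and solve for the pair of eigenvalues.
The condition $\Lambda'(z)=0$ is \emph{linear} in the coefficients of the
quadratic factor belonging to the pair, so the solution is explicit, and a
change of variables gives an exact formula for the density. It remains to
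expand the integrand to first order, to bound it, and to integrate by
parts. None of the tools just listed is needed. From random matrix theory
we use only Weyl's formula and one normalizing constant.

\section{Roots near the circle and statement of results}

Let $z_j=e^{it_j}$, $1\le j\le N$, be the eigenvalues, listed in random
order. By Weyl's formula their arguments have joint density
\begin{equation}
W(t_1,\dots,t_N)=\frac1{N!\,(2\pi)^N}\prod_{j<l}|z_j-z_l|^2 .
\end{equation}
Put $\Lambda(z)=\prod_j(z-z_j)$, choose one of the $N-1$ roots $z'$ of
$\Lambda'$ uniformly, and let $Q(s;N)$ be the probability density of
$N(1-|z'|)$.

Following \cite[Section~3 and Proposition~8.1]{DFFHMP}, we say that $z'$
\emph{arises from closely spaced zeros} if it lies in an open disk with a
diameter joining two consecutive eigenvalues less than $1/\pi$ mean
spacings apart. (Any other fixed threshold would serve in what follows.)
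Let $Q^*(s;N)$ be the contribution of these roots to $Q(s;N)$. A density
is determined only almost everywhere, and we always use the versions given
by Proposition~\ref{prop:formula}.

\begin{theorem}\label{thm:main}
For $N\ge2$ and $0<s<\frac18$,
\begin{equation}\label{eq:main}
Q(s;N)=\frac4{3\pi}\Bigl(1+\frac1N\Bigr)s^{1/2}
\left[1-\Bigl(\frac7{10}-\frac5{4N}+\frac1{5N^2}\Bigr)s+O(s^2)\right],
\end{equation}
with an absolute implied constant. The same formula holds for $Q^*(s;N)$.
\end{theorem}

Since the error is uniform, we may let $N\to\infty$ with $s$ fixed.

\begin{corollary}\label{cor:main}
As $N\to\infty$, the upper and lower limits of $Q^*(s;N)$ and of $Q(s;N)$
are all of the form
\begin{equation}\label{eq:limit}
\frac4{3\pi}s^{1/2}-\frac{14}{15\pi}s^{3/2}+O(s^{5/2}).
\end{equation}
\end{corollary}

For $Q^*$ this is \cite[Theorem~3.1]{DFFHMP}, with one change. The second
coefficient is printed there as $-\frac{82}{45\pi}$. That value is
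incorrect, because of a sign error which we locate in
Section~\ref{sec:compare}.

For $Q$ it gives Mezzadri's conjecture, and it sharpens the estimate
$\frac4{3\pi}s^{1/2}+O(s)$ of \cite[Corollary~3.2]{DFFHMP}. There the
passage from $Q^*$ to $Q$ appeals to a principle which Farmer and Ki state
as a conjecture \cite[Conjecture~1.2]{FK}; here the two densities are
treated together. The existence of $\lim_NQ(s;N)$, which \cite{DFFHMP}
quotes from \cite{Mez}, is neither used nor reproved.

\section{Comparison with earlier formulas}\label{sec:compare}

This section explains the discrepancy and is not needed for the proof.
As $N\to\infty$, the calculation in \cite[Sections~5.1 and~5.2]{DFFHMP}
expresses the coefficient of $s^{3/2}$ as
\begin{equation}\label{eq:theirs}
-\frac1\pi\Bigl(\frac{32}{45}+\frac{160}3\av{B_2}\Bigr),
\qquad B_2=\tfrac18\Re\,(A_0^3+2A_0A_1).
\end{equation}
Here $A_k=N^{-k-1}\sum_j(1-z_j)^{-k-1}$, summed over the eigenvalues other
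than the close pair. In terms of the variables $X$ and $Y$ of
\eqref{eq:XY}, and up to terms that vanish in the limit,
$A_0=\frac12(1+iY)$ and $A_1=-\frac14X$. Thus
$B_2=\frac1{64}(1-3Y^2-2X)$, and Lemma~\ref{lem:moments} gives
\[
\av{B_2}\to\tfrac1{64}\bigl(1-\tfrac3{15}-\tfrac8{15}\bigr)=\tfrac1{240}.
\]
Then \eqref{eq:theirs} equals $-\frac{14}{15\pi}$, in agreement with
\eqref{eq:limit}. However, at the start of \cite[Section~5.3]{DFFHMP} the
quantity $A_k$ is defined again, with an extra factor $(-1)^k$. Reversing
the sign of $A_1$ turns $\frac1{240}$ into $\frac1{48}$, the value found
there, and turns \eqref{eq:theirs} into $-\frac{82}{45\pi}$. The heuristic
series in \cite{Mez} corresponds to $B_2=0$.

Formula \eqref{eq:main} can also be tested on small matrices. For $N=2$
the root is $\frac12(z_1+z_2)$, so
$Q(s;2)=\frac2\pi(s-\frac14s^2)^{1/2}
=\frac2\pi s^{1/2}(1-\frac18s+\cdots)$.
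For $N=3$, a rotation brings $\Lambda$ to the form $z^3-Tz^2+\bar Tz-1$,
where $T$ is the trace of a Haar matrix in $\mathrm{SU}(3)$ and has density
\[
\frac1{2\pi^2}\bigl(27-18|T|^2-|T|^4+8\Re T^3\bigr)_+^{1/2}.
\]
Near the circle, $\Lambda'(z)=0$ means
$T=3(2|z|^2z+\bar z^2)/(4|z|^2-1)$. Substituting and expanding gives
$Q(s;3)=\frac{16}{9\pi}s^{1/2}(1-\frac{11}{36}s+\cdots)$.
Both cases agree with \eqref{eq:main}.

\section{Proof of Theorem~\ref{thm:main}}

All implied constants are absolute unless marked otherwise. We work in the
upper half-plane, through the map $z=(N+iw)/(N-iw)$. The eigenvalue $z_j$
and the point $r=1-s/N$ correspond respectively to $w=u_j$ and $w=i\eta$,
where
\[
u_j=N\tan\frac{t_j}2,\qquad \eta=\frac s{1+r}<\frac18 .
\]
Write $y_j=1/u_j$. We single out two eigenvalues and put
\begin{gather*}
q(w)=(w-u_1)(w-u_2)=w^2-\sigma w-p,\\
h(w)=\sum_{j\ge3}\frac1{w-u_j}-\frac N{w+iN}.
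\end{gather*}
Since $\Lambda(z)$ is a constant multiple of $(w+iN)^{-N}\prod_j(w-u_j)$,
the equation $\Lambda'(z)=0$ becomes
\begin{equation}\label{eq:Phi}
\Phi(w):=q'(w)+h(w)q(w)=2w+hw^2-(1+hw)\sigma-hp=0 .
\end{equation}

Let $F(z)=\prod_{j\ge3}(z-z_j)$. As in \cite{DFFHMP}, let $\nu$ be the
probability measure on $z_3,\dots,z_N$ obtained by weighting the eigenvalue
distribution of $\mathrm{U}(N-2)$ by $|F(1)|^4$. We write $\av{\,\cdot\,}$
for averages with respect to~$\nu$. The normalizing constant is the mean of
$|F(1)|^4$ over $\mathrm{U}(N-2)$, which equals
$N^2(N^2-1)/12$~\cite{KS}. From
\begin{equation}\label{eq:cayley}
|z_j-z_l|^2=\frac{4N^2(u_j-u_l)^2}{(N^2+u_j^2)(N^2+u_l^2)},
\qquad dt_j=\frac{2N\,du_j}{N^2+u_j^2}
\end{equation}
and $|1-z_j|^2=4u_j^2/(N^2+u_j^2)$ we obtain
\begin{equation}\label{eq:law}
N(N-1)\,W\,dt_1\cdots dt_N
=\frac{1-N^{-2}}{3\pi^2}\,(u_2-u_1)^2\,\Pi\;du_1\,du_2\,d\nu ,
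\end{equation}
where
\[
\Pi=\prod_{k=1}^2\Bigl[(1+u_k^2/N^2)^{-N}\prod_{j\ge3}(1-u_ky_j)^2\Bigr].
\]

\subsection{A formula for the density}

Fix $z_3,\dots,z_N$ and a point $z$ in the annulus
$0<N(1-|z|)<\frac18$. Call a pair $(z_1,z_2)$ \emph{admissible} for $z$ if
$\Lambda'(z)=0$, and the closed counterclockwise arc from $z_1$ to $z_2$
has $z/|z|$ in its interior and contains none of $z_3,\dots,z_N$. This
notion is invariant under rotation, so we examine it at $z=r$.

The real and imaginary parts of $\Phi(i\eta)/q(i\eta)=0$ are
\begin{equation}\label{eq:balance}
\sum_{j=1}^N\frac{u_j}{u_j^2+\eta^2}=0,\qquad
\sum_{j=1}^N\frac{\eta}{u_j^2+\eta^2}=\frac N{N+\eta},
\end{equation}
where an eigenvalue at $-1$ contributes zero. (The analogous identities
for $\zeta'$ are standard; see~\cite{FK}.) The second equation gives
\begin{equation}\label{eq:far}
u_j^2\ge\eta-\eta^2\ge7\eta^2\qquad(1\le j\le N),
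\end{equation}
and the first then shows that both open half-circles contain eigenvalues.
Hence a pair is admissible for $r$ exactly when
\begin{equation}\label{eq:adm}
\Phi(i\eta)=0,\qquad u_1<0<u_2,\qquad u_ky_j<1\quad(k\le2,\ j\ge3).
\end{equation}

From now on $h$, $q$, $\Phi$ and their derivatives are evaluated at
$i\eta$. Equation \eqref{eq:Phi} is a system of two real linear equations
for $(\sigma,p)$, with determinant
\[
D=\Im\bigl(\overline{(1+i\eta h)}\,h\bigr)=\Im h-\eta|h|^2 .
\]
If $D\ne0$, its solution is
\begin{equation}\label{eq:solve}
\sigma=-\frac{2\eta\Re h}D,\qquad p=\frac{2\eta(1-\eta\Im h)}D-\eta^2 .
\end{equation}
If an admissible pair exists, then $p=|u_1u_2|$ and
$h=(u_1-i\eta)^{-1}+(u_2-i\eta)^{-1}$. With \eqref{eq:far} this gives
\begin{equation}\label{eq:D}
|q|\asymp p,\qquad D=\frac{2\eta(p-\eta^2)}{|q|^2}\asymp\frac\eta p>0 .
\end{equation}
So there is at most one admissible pair. Define a function of
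$z_3,\dots,z_N$ by
\begin{equation}\label{eq:H}
H=(u_2-u_1)\,\Pi\,\frac{|\Phi'|^2}{D},
\end{equation}
evaluated at that pair, with $H=0$ if there is none. Put $H^*=H$ if in the
resulting configuration the root $r$ arises from closely spaced zeros, and
$H^*=0$ otherwise.

\begin{proposition}\label{prop:formula}
For $0<s<\frac18$,
\begin{equation}\label{eq:formula}
Q(s;N)=\frac{8r}{3\pi(1+r)^4}\Bigl(1+\frac1N\Bigr)\av{H}.
\end{equation}
The same holds with $Q^*$ and $H^*$ in place of $Q$ and $H$.
\end{proposition}

This is a formula of Kac--Rice type. Mezzadri \cite[Section~2]{Mez} also
starts from such a formula, but converts it into Toeplitz determinants
instead of integrating out a pair of eigenvalues.

\begin{proof}
Fix $z_3,\dots,z_N$, and let $\tau(z)=(t_1,t_2)$ be the arguments of the
admissible pair for $z$, when there is one. Since $D\neq0$ and the
conditions on the arc are open, $\tau$ is smooth on an open subset of the
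annulus. Let $J(z)$ be the absolute value of its Jacobian.

Almost surely $\Lambda$ and $\Lambda'$ have simple roots, because their
discriminants are nonzero polynomials in the $z_j$. By \eqref{eq:far},
each root of $\Lambda'$ in the annulus then has exactly one admissible
pair among the $N(N-1)$ ordered pairs of eigenvalues. We apply the change
of variables formula for maps that need not be injective,
\[
\int\sum_{z\in\tau^{-1}(t_1,t_2)}g(z)\,dt_1\,dt_2=\int g(z)J(z)\,d^2z
\qquad(g\ge0).
\]
By the symmetry of $W$, it shows that the expected number of roots per
unit area at $z$ is
\[
\rho(z)=N(N-1)\int W(\tau(z),t_3,\dots,t_N)\,J(z)\,dt_3\cdots dt_N ,
\]
the integrand being zero where $\tau(z)$ is undefined. Rotating the
variables of integration gives $\rho(z)=\rho(|z|)$. Therefore
$Q(s;N)=2\pi r\rho(r)/(N(N-1))$.

Differentiating \eqref{eq:Phi} gives $\Phi'\,dw=(1+hw)\,d\sigma+h\,dp$.
So at $z=r$ the area elements are related by
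\[
(u_2-u_1)\,du_1\,du_2=d\sigma\,dp=\frac{|\Phi'|^2}D\,d^2w
=\frac{|\Phi'|^2}D\,\frac{4N^2}{(1+r)^4}\,d^2z .
\]
By \eqref{eq:law}, $\rho(r)=4(N^2-1)\av{H}/(3\pi^2(1+r)^4)$, which is
\eqref{eq:formula}. For $Q^*$, include in $g$ the indicator that $z$
arises from closely spaced zeros. It too is invariant under rotation.
\end{proof}

\subsection{Expansion of the integrand}

Put
\begin{equation}\label{eq:XY}
X=\sum_{j\ge3}y_j^2,\quad Y=\sum_{j\ge3}y_j,\quad Z=X+\frac1N,\quad
M=1+X+Y^2,
\end{equation}
and let $\eps=\eta M$.

\begin{lemma}\label{lem:expand}
There is an absolute constant $c>0$ such that, if $\eps\le c$, then
$H^*=H$ and
\begin{equation}\label{eq:expand}
H=4\sqrt{8\eta}\,\Bigl(1-\frac\eta4\,(5+2Z+Y^2)+O(\eps^2)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $|y_j|\le\sqrt M$ for $j\ge3$, and $\sum_{j\ge3}|y_j|^3\le M^2$.
Hence
\[
h=i-Y-i\eta Z+O(\eps^2),\qquad h'=-Z+O(\eps M),
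\]
and so $D=1-\eta(1+Z+Y^2)+O(\eps^2)$. Now \eqref{eq:solve} gives
\[
\sigma=2\eta\bigl(Y+O(\eps\sqrt M)\bigr),\qquad
p=2\eta\bigl(1+\eta(Z+Y^2-\tfrac12)+O(\eps^2)\bigr).
\]
The roots $u_1,u_2$ of $w^2-\sigma w-p$ are therefore real and equal to
$\mp\sqrt{2\eta}\,(1+O(\sqrt\eps))$. In particular
$u_ky_j=O(\sqrt\eps)$, so \eqref{eq:adm} holds if $c$ is small. The pair
is $O(\sqrt\eta)$ mean spacings apart, and the two vectors
$z_k-r=(2iu_k+O(\eta))/N$ point in nearly opposite directions. Thus $r$
lies in the open disk with diameter $[z_1,z_2]$, and $H^*=H$.

We turn to the factors of \eqref{eq:H}. First,
$(u_2-u_1)^2=\sigma^2+4p$. Next,
$(1-u_1y_j)(1-u_2y_j)=1-\sigma y_j-py_j^2$, where
$\sum_{j\ge3}(\sigma y_j+py_j^2)^2\ll\sigma^2X+p^2X^2\ll\eps^2$. So
\[
\log\Pi=-2\sigma Y-2pX-(\sigma^2+2p)/N+O(\eps^2).
\]
Finally, $q'=-hq$ and $q=-2\eta(1+O(\eps))$, whence
\[
\Phi'=2+(h'-h^2)q=2+2\eta(Z+Y^2-1-2iY)+O(\eps^2).
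\]
Consequently, with an error $O(\eps^2)$ in each line,
\begin{align*}
\log\bigl((u_2-u_1)/\sqrt{8\eta}\,\bigr)
  &=\eta\,(\tfrac12Z+\tfrac34Y^2-\tfrac14),\\
\log\Pi&=\eta\,(-4Z-4Y^2),\\
\log\bigl(|\Phi'|^2/4\bigr)&=\eta\,(2Z+2Y^2-2),\\
\log(1/D)&=\eta\,(Z+Y^2+1).
\end{align*}
Adding and exponentiating gives \eqref{eq:expand}.
\end{proof}

\subsection{A bound for the integrand}

When $\eps$ is large, the root may be caused by a cluster or by an
imbalance among many eigenvalues, as in the examples of~\cite{FK}. A single
inequality covers all these cases, because $\Pi$ decays exponentially as
the pair moves away from the root.

\begin{lemma}\label{lem:bound}
For all $z_3,\dots,z_N$ we have $0\le H^*\le H\ll\sqrt\eta$.
\end{lemma}

\begin{proof}
We may assume that an admissible pair exists. Let
$R=(\sum_{j=1}^Ny_j^2)^{1/2}$, the sum now including the pair. By
\eqref{eq:far} and the second equation of \eqref{eq:balance},
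$\frac12\le\eta R^2\le2$. By the first equation,
\[
\Bigl|\sum_{j=1}^Ny_j\Bigr|
=\Bigl|\sum_{j=1}^N\frac{\eta^2y_j^3}{1+\eta^2y_j^2}\Bigr|
\le\eta^2R^3\le\frac R4 .
\]
Fix $k\in\{1,2\}$ and put $L_k=|u_k|R$. The $N-1$ numbers $x_j=u_ky_j$,
$j\ne k$, satisfy
\[
-L_k\le x_j<1,\qquad \sum_{j\ne k}x_j\ge-1-\frac{L_k}4,\qquad
\sum_{j\ne k}x_j^2=L_k^2-1 .
\]
For $-L_k\le x<1$,
\[
\log(1-x)=-x-x^2\int_0^1\frac{v\,dv}{1-vx}\le-x-\frac{x^2}{2(1+L_k)} .
\]
Summing, we get $\prod_{j\ne k}(1-x_j)\le e^{3/2-L_k/4}$. The factor that
comes from the other member of the pair exceeds $1$ and may be dropped.
Hence $\Pi\ll e^{-(L_1+L_2)/2}$.

The other factors of $H$ grow only polynomially. Indeed,
$u_2-u_1\asymp\sqrt\eta\,(L_1+L_2)$, and \eqref{eq:D} gives
$1/D\asymp p/\eta\asymp L_1L_2$. Since $\Phi=0$,
\[
|\Phi'|=|q|\,|(\Phi/q)'|
=|q|\,\Bigl|\sum_{j=1}^N\frac1{(u_j-i\eta)^2}+\frac N{(N+\eta)^2}\Bigr|
\ll pR^2=L_1L_2 .
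\]
Thus $H\ll\sqrt\eta\,(L_1+L_2)(L_1L_2)^3e^{-(L_1+L_2)/2}\ll\sqrt\eta$.
\end{proof}

If $\eps>c$, then $1+\eps\ll\eps^2$, so by Lemma~\ref{lem:bound} every
term in \eqref{eq:expand} is absorbed by the error. Therefore
\emph{\eqref{eq:expand} holds for both $H$ and $H^*$ with no restriction
on~$\eps$}. It remains to average it.

\subsection{Expected values of $X$ and $Y^2$}

Let $n=N-2$ and $a=N^{-2}$. By \eqref{eq:cayley}, the density of
$y_3,\dots,y_N$ under $\nu$ is proportional to
\[
m=\prod_{j<l}(y_j-y_l)^2\prod_j(y_j^2+a)^{-N},
\]
where all indices in this subsection run from $3$ to $N$. This is a
Hua--Pickrell measure~\cite{BO}, and much more is known about its moments
than we need; see \cite{ABGS,AKW}. We derive what is required by
integration by parts, in the manner of Aomoto~\cite{Aom}.

\begin{lemma}\label{lem:moments}
We have
\[
\av{X}=\frac{4n^2+n}{15N^2},\qquad \av{Y^2}=\frac{n^2+4n}{15N^2},\qquad
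\av{M^2}\ll1 .
\]
\end{lemma}

\begin{proof}
Write $\partial_j=\partial/\partial y_j$. For a polynomial $V$,
\[
\frac1m\sum_j\partial_j\bigl(V(y_j)m\bigr)
=\sum_j\Bigl(V'(y_j)-\frac{2Ny_jV(y_j)}{y_j^2+a}\Bigr)
+2\sum_{j<l}\frac{V(y_j)-V(y_l)}{y_j-y_l}.
\]
The right side is $-4Y$ for $V(y)=y^2+a$, and is $-4X+Y^2+n^2a$ for
$V(y)=y^3+ay$. Integration by parts gives
\begin{align}
4\av{Yg}&=\Bigl\langle\sum_j(y_j^2+a)\,\partial_jg\Bigr\rangle
 &&(g=Y,\ Y^3),\label{eq:ibp1}\\
\av{(4X-Y^2-n^2a)g}&=\Bigl\langle\sum_j(y_j^3+ay_j)\,\partial_jg\Bigr\rangle
 &&(g=1,\ X).\label{eq:ibp2}
\end{align}
All the integrals converge and there are no boundary terms, because
$m\ll_N\prod_j(1+y_j^2)^{-3}$, while $V(y_j)g$ has degree at most $5$ in
$y_j$ and at most $3$ in each other variable.

The choices $g=Y$ and $g=1$ give $4\av{Y^2}=\av{X}+na$ and
$4\av{X}=\av{Y^2}+n^2a$, and the two stated means follow. The choices
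$g=Y^3$ and $g=X$, together with $\sum_jy_j^4\le X^2$ and
$na\le(n^2+2)a\le1$, give
\[
4\av{Y^4}\le3\av{Y^2(X+1)},\qquad 2\av{X^2}\le\av{X(Y^2+1)} .
\]
By the Cauchy--Schwarz inequality, the norms in $L^2(\nu)$ satisfy
$4\|Y^2\|\le3\|X\|+3$ and $2\|X\|\le\|Y^2\|+1$. Hence $\|X\|\le\frac75$
and $\|Y^2\|\le\frac95$.
\end{proof}

Lemma~\ref{lem:moments} gives
$\av{2Z+Y^2}=\frac35+\frac8{5N^2}$ and $\av{\eps^2}\ll\eta^2$. Averaging
\eqref{eq:expand}, we find that $\av{H}$ and $\av{H^*}$ are both of the form
\[
4\sqrt{8\eta}\,
\Bigl(1-\Bigl(\frac75+\frac2{5N^2}\Bigr)\eta+O(\eta^2)\Bigr).
\]
Substitute this into \eqref{eq:formula}, together with
\[
\eta=\frac s2\Bigl(1+\frac s{2N}+O(s^2)\Bigr),\qquad
\frac{16r}{(1+r)^4}=1+\frac sN+O(s^2).
\]
The result is \eqref{eq:main}, for both $Q$ and $Q^*$. This proves
Theorem~\ref{thm:main}.\qed

\end{document}
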